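\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\tr}{tr}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frf}{{\mathfrak f}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Qlbar}{{\overline{\mathbb Q}_l}}

\title{A short proof of the equidistribution of Frobenius eigenvalues}
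\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a simpler proof of Thorne's equidistribution theorem for Frobenius eigenvalues on the cohomology of local systems on a curve, based on the fact that the ring of functions on a connected algebraic group has no zero divisors.
\end{abstract}

\tableofcontents

\section{Introduction}

The prototype for the theorem considered in this paper is due to Serre \cite{Ser97}.
\begin{theorem}\label{thm_serre}
Let $p$ be a prime not dividing the integer $M \geq 1$. As $k \to \infty$ through even integers, the eigenvalues of $p^{-(k-1)/2} T_p$ on $S_k(\Gamma_0(M), \bbC)$ become equidistributed in $[-2,2]$ for the measure
\[ \mu_p = \frac{p+1}{\pi} \cdot \frac{\sqrt{1 - x^2/4}}{(p^{1/2} + p^{-1/2})^2 - x^2} \, dx. \]
\end{theorem}
These Hecke eigenvalues are governed by the action of Frobenius on the cohomology of a modular curve, with coefficients in the symmetric powers of a local system of rank $2$. Thorne \cite{Tho15} showed that the phenomenon is not special to modular curves, or to $\SL_2$.

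His setting is as follows. Let $X_0$ be a smooth, projective, geometrically connected curve over $\bbF_q$, let $j : U_0 \hookrightarrow X_0$ be a dense open subset, and let $\cF_0$ be a lisse $\Qlbar$-sheaf on $U_0$, where $l \nmid q$. Two assumptions are made:
\begin{itemize}
\item $\cF_0$ is geometrically irreducible.
\item Its arithmetic and geometric monodromy groups are one and the same connected group $G$. This group is then semi-simple \cite[Corollaire 1.3.9]{Del80}.
\end{itemize}
Each irreducible representation $\xi$ of $G$ determines a lisse sheaf $\cF_{\xi,0}$ on $U_0$. Fix an isomorphism $\iota : \Qlbar \cong \bbC$, and let $\mathbf{x}_\xi$ be the multiset of eigenvalues of $q^{-1/2}\Frob_q$ on $H^1(X, j_\ast \cF_\xi)$. By purity, $\mathbf{x}_\xi$ lies on the unit circle $S^1$.

\begin{theorem}[Thorne; see Theorem \ref{thm_main}]\label{thm_intro}
Assume that $G \neq 1$ and that $X$ has genus at least $2$. Let $\xi_1, \xi_2, \dots$ be irreducible representations of $G$ with a common central character, such that $\xi_i \to \infty$ in the sense of Definition \ref{defn_infinity}. Then the multisets $\mathbf{x}_{\xi_i}$ become equidistributed with respect to a probability measure on $S^1$.
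\end{theorem}
We prove the general form of this result, \cite[Theorem 4.3]{Tho15}, which allows curves of any genus and arbitrary ramification, and which computes the moments of the measure. The printed formula for the moments needs two small corrections, explained after Theorem \ref{thm_main}.

The Lefschetz and Euler characteristic formulae reduce the theorem to two assertions about $G$:
\begin{enumerate}
\item[(A)] If $g$ is a non-central element of a compact subgroup, then $\tr \xi_i(g) = o(\dim \xi_i)$.
\item[(B)] If $N \neq 0$ is a nilpotent element of the Lie algebra, then $\dim \ker d\xi_i(N) = o(\dim \xi_i)$.
\end{enumerate}
We follow Thorne in making this reduction. The substance of the theorem lies in (A) and (B). In \cite{Tho15}, assertion (A) is quoted from Chenevier and Clozel \cite[Corollaire 1.12]{Che09}, who extend the Weyl character formula to singular elements and then compare the growth of the resulting polynomials in the highest weight. (Other treatments of (A), and sharper estimates, can be found in \cite{Rag72, Har98, BS25}.) Assertion (B) is then deduced from (A) using the Jacobson--Morozov theorem, the representation theory of $\mathrm{SU}_2$, and dominated convergence.

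We replace all of this by one observation. Realize the irreducible representations $V_\lambda$ as spaces of functions on $G$, and fix a regular dominant weight $\mu$. For any non-zero $f \in V_\mu$, the subspace $f \cdot V_{\lambda - \mu}$ fills almost all of $V_\lambda$ when $\lambda$ is large. Taking $f$ to be an eigenvector of $g$, for two different eigenvalues in turn, gives (A). Taking any $f$ with $Nf \neq 0$ gives (B). Each argument occupies a few lines (Lemma \ref{lem_key}). The only facts needed from representation theory are the Borel--Weil theorem and Weyl's dimension formula; there is no character formula, compact form, $\mathfrak{sl}_2$-triple or integration. The same lemma also allows highest weights close to the walls (Corollary \ref{cor_walls}).

The observation has antecedents in invariant theory. It is known that a graded domain with a faithful action of a finite group is asymptotically a multiple of the regular representation; see Howe \cite{How89} and Symonds \cite{Sym00}. Our proof of (A) is in that spirit. The degree argument in our proof of (B) is the standard one which shows that the kernel of a locally nilpotent derivation is factorially closed \cite[Ch. 1]{Fre06}. We have not seen these ideas applied to (A) and (B) before.

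The paper is arranged as follows. Weyl's criterion is recalled in \S \ref{sec_circle}. Assertions (A) and (B) are proved in \S \ref{sec_groups}, and the main theorem in \S \ref{sec_frobenius}. In \S \ref{sec_legendre} we test the formula for the moments against Theorem \ref{thm_serre}.

\subsection{Notation}
We use $\iota$ to regard $\Qlbar$-vector spaces and algebraic groups as complex ones. Dropping a subscript $0$ denotes base change to an algebraic closure $k$ of $\bbF_q$. Frobenius elements are geometric. We write $Z$ for the centre of $G$, $\frg$ for its Lie algebra, and $g_s$ for the semi-simple part of $g \in G$.

\section{Equidistribution on the circle}\label{sec_circle}

A sequence of finite non-empty multisets $\mathbf{x}_i \subset S^1$ is said to become $\nu$-equidistributed, for a probability measure $\nu$, if the averages
\[ \nu_i(f) = \frac{1}{\# \mathbf{x}_i} \sum_{z \in \mathbf{x}_i} f(z) \]
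converge to $\nu(f)$ for every continuous function $f$ on $S^1$.

\begin{proposition}[Weyl's criterion]\label{prop_weyl}
If $\nu_i(z^n)$ converges for every $n \geq 1$, then the $\mathbf{x}_i$ become $\nu$-equidistributed for a unique probability measure $\nu$.
\end{proposition}
\begin{proof}
By complex conjugation and linearity, $\nu_i(f)$ converges for every Laurent polynomial $f$. These are uniformly dense and $|\nu_i(f)| \leq \sup |f|$, so $\nu_i(f)$ converges for every continuous $f$. The limit is a positive functional taking $1$ to $1$.
\end{proof}

\section{Elements of semi-simple groups}\label{sec_groups}

In this section $G \neq 1$ is any connected semi-simple group over $\bbC$. Choose a maximal torus $T$ and a system of positive roots. Let $\delta$ be half the sum of the positive roots, and let $B^-$ be the Borel subgroup containing $T$ whose roots are negative. For a dominant weight $\lambda \in X^\ast(T)$, put
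\[ V_\lambda = \{ f \in \bbC[G] \mid f(hb) = \lambda(b)^{-1} f(h) \text{ for all } h \in G,\ b \in B^- \}. \]
The Borel--Weil theorem \cite[II.2 and II.5]{Jan03} says that $V_\lambda$, with $G$ acting by left translation, is the irreducible representation of highest weight $\lambda$. We write $\chi_\lambda$ for its character and $d_\lambda$ for its dimension.

Let us call $g \in G$ \emph{pure} if its eigenvalues on every $V_\lambda$ have absolute value $1$. For example, elements of finite order are pure.

\begin{lemma}\label{lem_key}
Suppose that $\mu$ and $\lambda - \mu$ are dominant, and put $c = d_\lambda - d_{\lambda - \mu}$.
\begin{enumerate}
\item If $g \in G$ is pure and $a, b$ are eigenvalues of $g$ on $V_\mu$, then
\[ |a - b| \cdot |\chi_\lambda(g)| \leq 2c. \]
\item If $N \in \frg$ is nilpotent and acts non-trivially on $V_\mu$, then
\[ \dim \ker (N \mid V_\lambda) \leq c. \]
\end{enumerate}
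\end{lemma}
\begin{proof}
The ring $\bbC[G]$ is a domain, on which $G$ acts by ring automorphisms. For any non-zero $f \in V_\mu$, the space $f V_{\lambda - \mu}$ is therefore a subspace of $V_\lambda$ of codimension $c$.

For the first part, choose $f$ with $gf = af$. Then $g$ preserves $f V_{\lambda - \mu}$ and has trace $a \chi_{\lambda - \mu}(g)$ there. The remaining $c$ eigenvalues of $g$ on $V_\lambda$ have absolute value $1$, so
\[ | a^{-1} \chi_\lambda(g) - \chi_{\lambda - \mu}(g) | \leq c. \]
The same holds with $b$ in place of $a$. Subtract, and note that $|a^{-1} - b^{-1}| = |a - b|$.

For the second part, choose $f$ with $Nf \neq 0$. For non-zero $w \in V_{\lambda - \mu}$ we have
\[ \exp(tN)(fw) = \exp(tN) f \cdot \exp(tN) w \]
in the polynomial ring $\bbC[G][t]$. The first factor has positive degree in $t$ and the second is non-zero, so the product has positive degree. Thus $N(fw) \neq 0$, and $\ker N$ meets $f V_{\lambda - \mu}$ only in $0$.
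\end{proof}

\begin{definition}\label{defn_infinity}
For irreducible representations $\xi_i$ with highest weights $\lambda_i$, the notation $\xi_i \to \infty$ means that $\langle \lambda_i, \alpha^\vee \rangle \to \infty$ for every simple root $\alpha$.
\end{definition}

Given a character $\omega$ of $Z$, define a class function $\tau$ on $G$ by
\begin{equation}\label{eqn_tau}
\tau(g) = \begin{cases} \omega(g_s) & \text{if } g_s \in Z, \\ 0 & \text{otherwise.} \end{cases}
\end{equation}

\begin{proposition}\label{prop_limits}
Let $\xi_i \to \infty$ be irreducible representations with central character $\omega$.
\begin{enumerate}
\item If $g \in G$ is pure, then $\tr \xi_i(g) / \dim \xi_i \to \tau(g)$.
\item If $N \in \frg$ is nilpotent and non-zero, then $\dim \ker d\xi_i(N) / \dim \xi_i \to 0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\mu = 2\delta$. Then $\lambda_i - \mu$ is dominant for large $i$, and Weyl's dimension formula gives
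\begin{equation}\label{eqn_dimension_ratio}
\frac{d_{\lambda_i - \mu}}{d_{\lambda_i}} = \prod_{\alpha > 0} \left( 1 - \frac{\langle \mu, \alpha^\vee \rangle}{\langle \lambda_i + \delta, \alpha^\vee \rangle} \right) \longrightarrow 1.
\end{equation}
So the constant $c$ of Lemma \ref{lem_key} is $o(\dim \xi_i)$. Since $\mu$ is non-zero on every simple factor, $\frg$ acts faithfully on $V_\mu$, and the second part follows from the lemma.

If $g_s \in Z$, then $\tr \xi_i(g) = \omega(g_s) \dim \xi_i$. If $g_s \notin Z$, then $g_s$ does not centralize $\frg$, so it is not a scalar on $V_\mu$. Hence $g$ has two distinct eigenvalues on $V_\mu$, and the lemma gives $\tr \xi_i(g) = o(\dim \xi_i)$.
\end{proof}

\section{Frobenius eigenvalues}\label{sec_frobenius}

We return to the curve $X_0$ and the sheaf $\cF_0$ of the introduction. Let $S = X - U$, and let $\rho_0 : \pi_1(U_0) \to G$ be the monodromy representation. The image of $\pi_1(U)$ is Zariski dense in $G$.

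We first fix notation for the local monodromy. For $x \in X(k)$, let $K_x$ be the completion of $k(X)$ at $x$, with valuation $v_x$ and absolute Galois group $I_x$. By Grothendieck's monodromy theorem,
\[ \rho_0(\sigma) = r_x(\sigma) \exp( t_l(\sigma) N_x ) \qquad (\sigma \in I_x), \]
where $t_l : I_x \to \bbZ_l$ is the tame character, $N_x \in \frg$ is nilpotent, and $r_x : I_x \to G$ is a homomorphism with open kernel whose image centralizes $N_x$. We identify the finite group $G_x = r_x(I_x)$ with $\Gal(L_x/K_x)$ for an extension $L_x / K_x$, and put
\[ H_x = G_x \cap Z, \qquad K'_x = L_x^{H_x}, \qquad e_x = [K'_x : K_x] = [G_x : H_x]. \]
For $x \in X_0(\bbF_{q^n})$, let $\phi_{n,x} \in G$ be the image under $\rho_0$ of a lift of $\Frob_{q^n, x}$ to the decomposition group at $x$. At points of $U$ we have $G_x = 1$ and $N_x = 0$. For any representation $V$ of $G$,
\begin{equation}\label{eqn_invariants}
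V^{I_x} = V^{G_x} \text{ if } N_x = 0, \qquad \text{and} \qquad V^{I_x} \subset \ker (N_x \mid V) \text{ in all cases}.
\end{equation}

The next proposition collects the standard facts that we need from \'etale cohomology. We write $\frf$ for the Artin conductor of a representation of $G_x$ or $H_x$. It is a linear function of the character \cite[Ch. VI, \S 2]{Ser68}.

\begin{proposition}\label{prop_standard}
Let $(\xi, V)$ be a non-trivial irreducible representation of $G$, and put $H^1_\xi = H^1(X, j_\ast \cF_\xi)$.
\begin{enumerate}
\item The eigenvalues of $\Frob_q$ on $H^1_\xi$ have absolute value $q^{1/2}$. For $x \in X_0(\bbF_{q^n})$, those of $\phi_{n,x}$ on $V^{I_x}$ have absolute value at most $1$. If $N_x = 0$, then every element of $\phi_{n,x} G_x$ is pure.
\item For every $n \geq 1$,
\begin{equation}\label{eqn_lefschetz}
\tr( \Frob_q^n \mid H^1_\xi ) = - \sum_{x \in X_0(\bbF_{q^n})} \tr( \phi_{n,x} \mid V^{I_x} ).
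\end{equation}
\item With $\chi(X) = 2 - 2\,\mathrm{genus}(X)$,
\begin{equation}\label{eqn_euler}
\dim H^1_\xi = - \chi(X) \dim V + \sum_{x \in S} \left( \frf(V|_{G_x}) + \dim V^{G_x} - \dim V^{I_x} \right).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
An irreducible lisse sheaf on $U_0$ with determinant of finite order is pure of weight $0$ \cite[Th\'eor\`eme VII.6]{Laf02}. This applies to every $\cF_{\xi,0}$, since $G$ has no non-trivial characters. For a sheaf pure of weight $0$, Deligne shows that $H^1(X, j_\ast \cF_\xi)$ has weight $1$, that $V^{I_x}$ has weights $\leq 0$, and that any Frobenius lift has weight $m$ on the $m$-th graded piece of the monodromy filtration \cite[3.2.3, 1.8.1, 1.8.4]{Del80}. When $N_x = 0$, that filtration is concentrated in degree $0$, and $\phi_{n,x} G_x$ consists of images of Frobenius lifts. This gives the first part.

As $V$ has no invariants or coinvariants under $\pi_1(U)$, the sheaf $j_\ast \cF_\xi$ has no $H^0$ or $H^2$. So the second part is the Grothendieck--Lefschetz trace formula, and the Grothendieck--Ogg--Shafarevich formula \cite{Ray95} reads
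\[ \dim H^1_\xi = - \chi(X) \dim V + \sum_{x \in S} \left( \Sw_x(V) + \dim V - \dim V^{I_x} \right). \]
The maps $\rho_0$ and $r_x$ agree on wild inertia, so $\frf(V|_{G_x}) = \Sw_x(V) + \dim V - \dim V^{G_x}$. This gives the third part.
\end{proof}

Now fix a character $\omega$ of $Z$, and let $\tau$ be as in (\ref{eqn_tau}). For $x \in S$, let $\frd_x$ be the discriminant of $K'_x / K_x$, and define $\epsilon_x \geq 0$ by
\[ e_x \epsilon_x = v_x(\frd_x) + \frf(\omega|_{H_x}) + \begin{cases} 1 & \text{if } N_x \neq 0 \text{ and } \omega|_{H_x} = 1, \\ 0 & \text{otherwise.} \end{cases} \]
For $x \in X_0(\bbF_{q^n})$, define
\[ t_{n,x} = \begin{cases} |G_x|^{-1} \sum_{\sigma \in G_x} \tau(\phi_{n,x} \sigma) & \text{if } N_x = 0, \\ 0 & \text{if } N_x \neq 0. \end{cases} \]
In particular, $t_{n,x} = \tau(\phi_{n,x})$ at points of $U_0$.

\begin{theorem}\label{thm_main}
Assume that $G \neq 1$ and that $E = -\chi(X) + \sum_{x \in S} \epsilon_x$ is non-zero. Let $\xi_i \to \infty$ be irreducible representations of $G$ with central character $\omega$. Then for every $n \geq 1$,
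\begin{equation}\label{eqn_moments}
\lim_{i \to \infty} \frac{ q^{-n/2} \tr( \Frob_q^n \mid H^1_{\xi_i} ) }{ \dim H^1_{\xi_i} } = \omega_n, \quad \text{where} \quad \omega_n = - \frac{q^{-n/2}}{E} \sum_{x \in X_0(\bbF_{q^n})} t_{n,x}.
\end{equation}
The multisets $\mathbf{x}_{\xi_i}$ become $\nu$-equidistributed for a unique probability measure $\nu$ on $S^1$, and $\nu(z^n) = \omega_n$.
\end{theorem}
If the genus is at least $2$, then $E \geq -\chi(X) > 0$. So Theorem \ref{thm_intro} is a special case.

Formula (\ref{eqn_moments}) differs in two respects from the one printed in the arXiv version of \cite[Theorem 4.3]{Tho15}. First, the minus sign, which comes from (\ref{eqn_lefschetz}), is missing there; \S \ref{sec_legendre} confirms that it is needed. Second, the sums there run over central Frobenius elements, while ours run over those with central semi-simple part. The two conditions agree when the Frobenius elements are semi-simple. In general a trace sees only the semi-simple part, so it is our condition that the argument of \cite{Tho15} also produces.

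\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $V_i$ be the space of $\xi_i$ and $d_i$ its dimension. We may assume that every $\xi_i$ is non-trivial. We divide (\ref{eqn_lefschetz}) and (\ref{eqn_euler}) by $d_i$ and pass to the limit in each term.

We begin with (\ref{eqn_lefschetz}). Let $x \in X_0(\bbF_{q^n})$. If $N_x = 0$, then
\[ \tr( \phi_{n,x} \mid V_i^{I_x} ) = \frac{1}{|G_x|} \sum_{\sigma \in G_x} \tr \xi_i(\phi_{n,x} \sigma), \]
and each $\phi_{n,x} \sigma$ is pure. If $N_x \neq 0$, then the same trace has absolute value at most $\dim V_i^{I_x} \leq \dim \ker d\xi_i(N_x)$. In either case Proposition \ref{prop_limits} shows that the trace, divided by $d_i$, tends to $t_{n,x}$. Therefore
\begin{equation}\label{eqn_trace_limit}
\frac{ \tr( \Frob_q^n \mid H^1_{\xi_i} ) }{d_i} \longrightarrow - \sum_{x \in X_0(\bbF_{q^n})} t_{n,x}.
\end{equation}

We turn to (\ref{eqn_euler}). Let $x \in S$. Elements of the finite group $G_x$ are pure and semi-simple. By Proposition \ref{prop_limits}, the character of $V_i|_{G_x}$, divided by $d_i$, tends to the function which is $\omega$ on $H_x$ and zero elsewhere. As $H_x$ is central, this function is $e_x^{-1} \Ind_{H_x}^{G_x} \omega$. The conductor and the dimension of the invariants are linear in the character, so
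\[ \frac{\frf(V_i|_{G_x})}{d_i} \longrightarrow \frac{ v_x(\frd_x) + \frf(\omega|_{H_x}) }{e_x}, \qquad \frac{\dim V_i^{G_x}}{d_i} \longrightarrow \frac{ \langle \omega, 1 \rangle_{H_x} }{e_x}. \]
Here we have used Frobenius reciprocity and the formula $\frf(\Ind_{H_x}^{G_x} \omega) = v_x(\frd_x) + \frf(\omega|_{H_x})$, valid because $K'_x/K_x$ is totally ramified \cite[Ch. VI, \S 2]{Ser68}. If $N_x = 0$, the terms $\dim V_i^{G_x}$ and $\dim V_i^{I_x}$ in (\ref{eqn_euler}) cancel. If $N_x \neq 0$, then $\dim V_i^{I_x} = o(d_i)$ by (\ref{eqn_invariants}) and Proposition \ref{prop_limits}. In both cases the contribution of $x$ tends to $\epsilon_x$, so
\begin{equation}\label{eqn_dimension_limit}
\frac{\dim H^1_{\xi_i}}{d_i} \longrightarrow E.
\end{equation}

Since $E \neq 0$, the space $H^1_{\xi_i}$ is non-zero for large $i$, and dividing (\ref{eqn_trace_limit}) by (\ref{eqn_dimension_limit}) gives (\ref{eqn_moments}). The quotient in (\ref{eqn_moments}) is the average of $z^n$ over $\mathbf{x}_{\xi_i}$, so Proposition \ref{prop_weyl} finishes the proof.
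\end{proof}

A different choice of $\mu$ in Lemma \ref{lem_key} gives a stronger statement. For the Kloosterman sheaves, a weakening of the hypothesis of this kind was noted in \cite[\S 6]{Tho15}.

\begin{corollary}\label{cor_walls}
In Theorem \ref{thm_main}, the hypothesis $\xi_i \to \infty$ may be replaced by the following one: for each simple factor of $\frg$, the maximum of $\langle \lambda_i, \alpha^\vee \rangle$ over the simple roots $\alpha$ of that factor tends to infinity. In particular, if $\frg$ is simple, it is enough that $\dim \xi_i \to \infty$.
\end{corollary}
\begin{proof}
We need only re-prove Proposition \ref{prop_limits}, and it suffices to do so along some subsequence of any given subsequence. We may thus assume that each simple factor has a simple root $\alpha_j$ with $\langle \lambda_i, \alpha_j^\vee \rangle \to \infty$. Let $\mu \in X^\ast(T)$ be a positive multiple of the sum of the corresponding fundamental weights. Then $\frg$ acts faithfully on $V_\mu$. For each $m \geq 1$, the weight $\lambda_i - m\mu$ is dominant for large $i$, and then every factor in (\ref{eqn_dimension_ratio}) lies in $[1 - 1/m, 1]$. So (\ref{eqn_dimension_ratio}) still holds, and the rest of the proof is unchanged.
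\end{proof}

\section{Application to the Legendre family}\label{sec_legendre}

We revisit the example of \cite[\S 5]{Tho15} in order to check the sign in (\ref{eqn_moments}). Let $q = p$ be an odd prime and $U_0 = \bbP^1_{\bbF_p} - \{0, 1, \infty\}$. Let $\cF_0$ be the relative $H^1$ of the family $y^2 = u(u-1)(u-x)$, twisted to have weight $0$ and trivial determinant. Then $G = \SL_2$ \cite[Lemme 3.5.5]{Del80}. We take $\xi_i = \Sym^{2i}$, so that $\omega = 1$.

The reduction at each of the three missing points is potentially multiplicative, so $N_x \neq 0$ there. The finite group $G_x$ centralizes $N_x$, and hence lies in $\{ \pm 1 \}$. It follows that $\epsilon_x = 1$ and $E = 1$.

For $x \in U_0(\bbF_{p^n})$, we have $t_{n,x} = 1$ if the fibre at $x$ has Frobenius trace $\pm 2 p^{n/2}$, and $t_{n,x} = 0$ otherwise. The first case forces $n$ to be even and the fibre to be supersingular. Conversely, there are $(p-1)/2$ supersingular parameters \cite[Ch. V, Theorem 4.1]{Sil09}, all in $\bbF_{p^2}$, and the corresponding curves have Frobenius trace $\pm 2p$ over $\bbF_{p^2}$ \cite[\S 2]{AT02}. Thus $\omega_n = 0$ for odd $n$, and $\omega_n = - \frac{p-1}{2} p^{-n/2}$ for even $n$. With respect to $d\theta / 2\pi$, where $z = e^{i\theta}$, the measure $\nu$ has density
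\[ 1 - (p-1) \sum_{m \geq 1} p^{-m} \cos 2m\theta = \frac{ 2(p+1) \sin^2 \theta }{ (p^{1/2} + p^{-1/2})^2 - 4 \cos^2 \theta }. \]
Its image under $z \mapsto z + z^{-1}$ is the measure $\mu_p$ of Theorem \ref{thm_serre}.

\begin{thebibliography}{Tho15}

\bibitem[AT02]{AT02} R. Auer and J. Top. Legendre elliptic curves over finite fields. \emph{J. Number Theory} 95 (2002), 303--312.

\bibitem[BS25]{BS25} P. Borodako and A. Sawicki. The high-dimension limit of characters of compact reductive Lie groups and restrictions on the production of quantum randomness. arXiv:2510.24553.

\bibitem[CC09]{Che09} G. Chenevier and L. Clozel. Corps de nombres peu ramifi\'es et formes automorphes autoduales. \emph{J. Amer. Math. Soc.} 22 (2009), 467--519.

\bibitem[Del80]{Del80} P. Deligne. La conjecture de Weil. II. \emph{Publ. Math. IH\'ES} 52 (1980), 137--252.

\bibitem[Fre06]{Fre06} G. Freudenburg. \emph{Algebraic theory of locally nilpotent derivations}. Springer, 2006.

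\bibitem[Har98]{Har98} K. E. Hare. The size of characters of compact Lie groups. \emph{Studia Math.} 129 (1998), 1--18.

\bibitem[How89]{How89} R. Howe. Asymptotics of dimensions of invariants for finite groups. \emph{J. Algebra} 122 (1989), 374--379.

\bibitem[Jan03]{Jan03} J. C. Jantzen. \emph{Representations of algebraic groups}. Second edition, American Mathematical Society, 2003.

\bibitem[Laf02]{Laf02} L. Lafforgue. Chtoucas de Drinfeld et correspondance de Langlands. \emph{Invent. Math.} 147 (2002), 1--241.

\bibitem[Rag72]{Rag72} D. L. Ragozin. Central measures on compact simple Lie groups. \emph{J. Funct. Anal.} 10 (1972), 212--229.

\bibitem[Ray95]{Ray95} M. Raynaud. Caract\'eristique d'Euler--Poincar\'e d'un faisceau et cohomologie des vari\'et\'es ab\'eliennes. \emph{S\'eminaire Bourbaki}, Vol. 9, Exp. 286. Soci\'et\'e Math\'ematique de France, 1995.

\bibitem[Ser68]{Ser68} J.-P. Serre. \emph{Corps locaux}. Hermann, 1968.

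\bibitem[Ser97]{Ser97} J.-P. Serre. R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$. \emph{J. Amer. Math. Soc.} 10 (1997), 75--102.

\bibitem[Sil09]{Sil09} J. H. Silverman. \emph{The arithmetic of elliptic curves}. Second edition, Springer, 2009.

\bibitem[Sym00]{Sym00} P. Symonds. Group actions on polynomial and power series rings. \emph{Pacific J. Math.} 195 (2000), 225--230.

\bibitem[Tho15]{Tho15} J. A. Thorne. Equidistribution of Frobenius eigenvalues. arXiv:1501.03437.

\end{thebibliography}

\end{document}
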